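\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\R{\mathbb R}\def\F{\mathbb F}
\def\Qpb{\overline{\mathbb Q}_p}
\def\HD{\mathit{HD}}
\def\ba{\boldsymbol\alpha}\def\bb{\boldsymbol\beta}
\def\bt{\boldsymbol\alpha^{\mathrm t}}
\def\l{\lambda}\def\g{\mathfrak g}\def\eps{\varepsilon}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cA{\mathcal A}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Hypergeometric motives at a fixed argument are almost always full}
\author{Claude}
\date{Autonomous unpublished manuscript}

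\begin{abstract}
Known modularity results for hypergeometric motives of higher rank often rest on a splitting at a special argument such as $\l=-1$. We show that such splittings are exceptional. For every rational $\l\ne0,1$, all but an exponentially small proportion of the hypergeometric data defined over $\Q$, with distinct parameters, give a motive whose motivic Galois group contains the full symplectic or special orthogonal group. The proof rests on an Eisenstein criterion for hypergeometric motives, which uses a single prime dividing a denominator of the datum. It combines the classical, finite field and $p$-adic aspects of hypergeometric functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The first thing to know about the $L$-function of a motive is its motivic Galois group. This group decides whether the motive is a sum, a tensor product or an induction of smaller ones, and so it predicts where the corresponding automorphic form should live. In \cite{HMM2}, Allen, Grove, Long and Tu show that certain well-poised hypergeometric motives of rank four split at $\l=-1$, and they identify the pieces using modular forms of weights two and three. The splitting comes from an involution, which is reflected in a formula of Whipple. Other small motives at special arguments are studied in \cite{HMM1,Rosen}. In this paper we ask how often anything of this kind can happen when the argument is fixed and the datum varies.

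We begin with some notation. A \emph{hypergeometric datum} $\HD=\{\ba,\bb\}$ of length $n$ consists of two multisets of $n$ elements of $\Q/\Z$. Our data are \emph{primitive}, meaning that $\ba$ and $\bb$ are disjoint. They are also \emph{defined over $\Q$}, meaning that each of $\ba,\bb$ is a union of blocks $\Phi_d=\{j/d:\gcd(j,d)=1\}$. For $\l\in\Q\smallsetminus\{0,1\}$, Roberts and Rodriguez Villegas \cite{RRV} attach to $\HD$ a polarized motive $H(\HD;\l)$ over $\Q$ of rank $n$, in Andr\'e's category \cite{Andre}. We normalize $\l$ so that $\ba$ gives the exponents at $\l=0$. The motive is \emph{full} if its motivic Galois group contains the group $\mathrm{Sp}_n$ or $\mathrm{SO}_n$ of the polarization.

Let $\mathcal D(X)$ be the set of such data whose $2n$ parameters are distinct and have denominators at most $X$. For $\l=a/b$ in lowest terms put $h(\l)=\log\max(|a|,|b|)$.

\begin{theorem}\label{thm:main}
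There is a constant $c>0$ with the following property. For all $\HD\in\mathcal D(X)$ outside a subset of proportion $O(\exp(-cX^{1/3}))$, the motive $H(\HD;\l)$ is full for every $\l\in\Q\smallsetminus\{0,1\}$ with $h(\l)\le X/(20\log X)$.

In particular, for each fixed $\l\neq0,1$, for instance $\l=-1$, almost all of these hypergeometric motives are full.
\end{theorem}

A full motive of large rank stays simple over $\overline\Q$. The only algebraic classes in its tensor powers are those built from the polarization and the determinant.

For transcendental $\l$ and positive weight, fullness follows from the work of Beukers and Heckman \cite{BH}. Roberts and Rodriguez Villegas \cite[\S4]{RRV} point out that the group is almost always the same for rational $\l$. The general theorems behind this statement keep the datum fixed. They are Andr\'e's specialization theorem \cite{Andre} and the open image theorem of Cadoret and Tamagawa \cite{CT}, which leaves finitely many unspecified exceptions for each datum. Neither says anything about a prescribed argument. With $\l$ fixed, the rank is unbounded and there is no family to specialize. The analogous problem in weight zero is the irreducibility of lacunary polynomials with fixed coefficients, studied by Schinzel \cite{Schinzel}.

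We deduce Theorem \ref{thm:main} from a criterion at one prime. Let $A=\ba+\Z$ and $B=\bb+\Z$, viewed as multisets in $\R$. The \emph{zigzag function} $e$ is a periodic step function on $\R\smallsetminus(A\cup B)$ that goes up by one at each point of $A$ and down by one at each point of $B$, counted with multiplicity. The weight $w$ of the motive satisfies $w+1=\max e-\min e$ \cite{Fedorov}. A \emph{cliff} is a pair of consecutive points $a<a'$ of $A$ such that $e$ is maximal just after $a$ and minimal just before $a'$.

Given a prime $p$, call a rational number \emph{tame} if its denominator is prime to $p$, and \emph{wild} otherwise. Let $\bt$ and $A^{\mathrm t}$ be the tame parts of $\ba$ and $A$. For $a\in A^{\mathrm t}$ and a bounded interval $J$ containing $a$, put
\[
\delta(a,J)=\sum_{b\in B\cap J}v_p(a-b)-\sum_{a'\in A^{\mathrm t}\cap J,\ a'\ne a}v_p(a-a').
\]

\begin{defn}\label{def:E}
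A prime $p$ with $5\le p<n$ is an \emph{Eisenstein prime} for $(\HD;\l)$ if the following hold.
\begin{enumerate}[(E1)]
\item The elements of $\ba$ are distinct, $\Phi_p\subset\ba$, and all other parameters of $\HD$ are tame.
\item $\l$ is a $p$-adic unit, $\l\not\equiv1\pmod p$, and $\l^{p-1}\not\equiv1+p(\l-1)\pmod{p^2}$.
\item $|\delta(a,J)|\le\frac p4\max(1,|J|)$ for all $a$ and $J$.
\item The zigzag function has no cliff.
\item No nonzero translation of $\Q/\Z$ preserves $\bt$.
\end{enumerate}
\end{defn}

Only (E2) involves $\l$, and it always holds for $\l=-1$.

\begin{theorem}\label{thm:Eis}
Let $p$ be an Eisenstein prime for $(\HD;\l)$, and let $V$ be the $p$-adic realization of $H(\HD;\l)$. Let $G\subset\GL(V)$ be a reductive $\Q_p$-subgroup, not necessarily connected, that contains the image of $G_{\Q_p}$.
\begin{enumerate}[(i)]
\item The identity component $G^0$ is absolutely irreducible on $V$. In particular, $H(\HD;\l)$ is simple over $\overline\Q$.
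\item If $n\ge3p$, then over $\Qpb$ the derived group of $G^0$ is $\mathrm{SL}_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$ in its standard representation. In particular, $H(\HD;\l)$ is full.
\item If $-1$ is a power of $p$ modulo the denominator of each element of $\bt$, then $V$ is a semisimple $G_{\Q_p}$-module. In this case {\rm(i)} and {\rm(ii)} apply to the Zariski closure of the image of $G_{\Q_p}$.
\end{enumerate}
\end{theorem}

The criterion also applies to hypersurfaces with a bounded number of monomials, which is the setting of Schinzel's problem.

\begin{theorem}\label{thm:gamma}
Let $r\ge3$. Let $a_1<\dots<a_r$ and $b_1,\dots,b_r$ be pairwise coprime positive integers with $\sum a_i=\sum b_j$ and all $b_j<a_r$. Suppose that $a_1=p$ is prime and $p\ge50\,r\log a_r$. Put
\[
\ba=\{k/a_i:0<k<a_i,\ 1\le i\le r\},\qquad \bb=\{k/b_j:0<k<b_j,\ 1\le j\le r\}.
\]
If the weight is at least $r$, then $H(\HD;\l)$ is full for $\l=-1$ and for every other $\l$ satisfying {\rm(E2)}. The condition on the weight holds if all $b_j<a_2$. For given $r$, it also holds whenever $(a_i,b_j)$ lies outside a finite union of hyperplanes of the space $\sum a_i=\sum b_j$.
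\end{theorem}

For example, $(1511,2003,2011;\,1823,1831,1871)$ gives at $\l=-1$ a motive of weight three with group $\mathrm{GSp}_{5522}$.

The proof of Theorem \ref{thm:Eis} uses all three aspects of hypergeometric functions. Over finite fields, a comparison of Gauss sums shows that wild inertia at $p$ acts as it does on the roots of an Eisenstein trinomial. On the $p$-adic side, the block $\Phi_p$ makes the remaining hypergeometric series converge very quickly on $|\l|_p\le1$, and these series diagonalize the rest of the inertia action. This leaves finitely many possible decompositions of the motive. Over $\C$, the Hodge filtration turns each decomposition into the vanishing of an explicit series of residues. One term of that series is $p$-adically larger than all the others.

The use of convergent solutions to cut out pieces of $p$-adic cohomology goes back to Dwork \cite{Dwork}. Extracting relations among their values from an extra cycle is in the spirit of Andr\'e's $G$-function method \cite{AndreG}. The insensitivity of wild ramification to tame twists is due to Deligne and Illusie \cite{Illusie}, and to Vidal \cite{Vidal} over local fields.

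We do not treat $\l=1$, where the trinomial acquires a double root, nor repeated parameters in $\ba$. Outside case (iii), our conclusions pass from the motivic Galois group to the $p$-adic monodromy group only if $V$ is a semisimple $G_\Q$-module, which is expected but not known.

Section \ref{s:prelim} collects the background. The classical aspect is treated in \S\ref{s:classical} and the finite field aspect in \S\ref{s:finite}. In \S\ref{s:padic} we turn to the $p$-adic aspect and prove Theorem \ref{thm:Eis}. Theorems \ref{thm:main} and \ref{thm:gamma} are proved in \S\ref{s:count}.

\section{Notation and Hypergeometric Motives}\label{s:prelim}

In \S\S\ref{s:prelim}--\ref{s:padic} we assume (E1) and $5\le p<n$. Let $M'$ be the least common denominator of the tame parameters, and let $M=pM'$. We write $S=\mathbb P^1\smallsetminus\{0,1,\infty\}$, with coordinate $t$, and $\theta=t\,d/dt$.

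\subsection{Hypergeometric character sums}
Write
\[
\prod_{\alpha\in\ba}(T-e^{2\pi i\alpha})\Big/\prod_{\beta\in\bb}(T-e^{2\pi i\beta})=\prod_i(T^{p_i}-1)\Big/\prod_j(T^{q_j}-1)
\]
with $p_i\ne q_j$, and put $\Gamma=\prod p_i^{p_i}/\prod q_j^{q_j}$. By (E1), exactly one $p_i$ equals $p$, and all the other $p_i,q_j$ divide $M'$. So these integers have greatest common divisor one, and $v_p(\Gamma)=p$.

Let $q$ be a prime power coprime to $M$, and let $g(\chi)$ be the Gauss sum of a character $\chi$ of $\F_q^\times$. Following \cite[Theorem 1.3]{BCM}, set
\begin{equation}\label{eq:C}
H_q(\HD;x)=\frac1{1-q}\sum_\chi C(\chi)\chi(x),\qquad
C(\chi)=\pm q^{m(\chi)}\chi\Big(\frac{(-1)^{\sum q_j}}{\Gamma}\Big)\prod_ig(\chi^{p_i})\prod_jg(\overline\chi^{\,q_j}).
\end{equation}
The sign is independent of $\chi$ and $q$. The integer $m(\chi)$ depends only on the order of $\chi$, and it is constant on the characters with $\chi^{M'}\ne1$.

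\subsection{Hypergeometric Galois representations}
Tate twists play no role below, so we ignore them.

\begin{theorem}[\cite{Katz,BCM}; see {\cite[\S\S3--4]{RRV}} and \cite{AG}]\label{thm:family}
There is a smooth projective family $Y\to S$ over $\Q$ whose middle cohomology has a self-dual direct summand with fibres $H(\HD;\l)$. Its realizations have the following properties.
\begin{enumerate}[(i)]
\item The de Rham realization $\cH$ is the irreducible hypergeometric connection with exponents $\ba$ at $0$ and $\bb$ at $\infty$. Its local monodromy at $1$ is a pseudo-reflection.
\item The $\ell$-adic realization $\cH_\ell$ is lisse and tame on $S$ over $\Z[1/\ell M]$. The trace of Frobenius at $\l\in S(\F_q)$ is $q^{m}H_q(\HD;1/\l)$, for a fixed integer $m$.
\end{enumerate}
\end{theorem}

Thus our $H(\HD;\l)$ is the motive of \cite{RRV} with argument $1/\l$. Exchanging $\ba$ and $\bb$ replaces $\l$ by $1/\l$. The motivic Galois group is reductive, and its $\Q_p$-points contain the image of $G_\Q$ \cite{Andre}.

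\subsection{Inertia and independence of $\ell$}
Let $P\subset I\subset G_{\Q_p}$ be the wild inertia and inertia groups. An $\ell$-adic representation of $G_{\Q_p}$, de Rham if $\ell=p$, has a Weil--Deligne representation. We call its restriction to $I$ the \emph{inertial type}. For $V=\cH_{p,\l}$ the inertial type is the linear action of $I$ on
\[
D=D_{\mathrm{pst}}(V)\otimes_{\Q_p^{\mathrm{nr}}}\Qpb=\cH_\l\otimes\Qpb .
\]
On the subspace $D_{\mathrm{pst}}(V)$, this action agrees with the action of $I$ on $\cH_\l\otimes\Qpb$ through the second factor.

\begin{theorem}[Ochiai \cite{Ochiai}]\label{thm:Ochiai}
Let $Z$ be a variety over a finite extension of $\Q_p$, with an action of a finite group. The inertial type of each isotypic part of $\sum(-1)^i[H^i_c(Z,\overline\Q_\ell)]$ is independent of $\ell$, including $\ell=p$.
\end{theorem}

Ochiai compares the traces of all Weil group elements of non-negative degree, for smooth proper $Z$ without a group action. Arbitrary $Z$ follow by resolution of singularities and additivity. To insert a group element $\gamma$ into such a trace, twist $Z$ by an unramified cocycle with value $\gamma$.

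\section{Contiguous Series and the Hodge Filtration}\label{s:classical}

\subsection{A residue formula}
In this section $x$ and $y$ are real numbers outside $A\cup B$. For $x<y$ put
\[
R_{x,y}(s)=\prod_{b\in B\cap(x,y)}(s-b)\Big/\prod_{a\in A\cap(x,y)}(s-a),\qquad R_{y,x}=1/R_{x,y}.
\]
This function has degree $e(x)-e(y)$. We write $a-$ and $a+$ for points just before and just after $a$. For $\alpha\in\ba$ define the formal hypergeometric series
\[
\varphi^x_\alpha=\sum_{a\in\alpha+\Z,\ a>x}R_{x,a-}(a)\,t^a,\qquad
\psi^y_\alpha=\sum_{a\in\alpha+\Z,\ a<y}R_{a+,y}(a)\,t^{-a}.
\]
For $x<x'$, a comparison of coefficients gives
\begin{equation}\label{eq:contig}
\prod_{b\in B\cap(x,x')}(\theta-b)\,\varphi_\alpha^{x'}=\prod_{a\in A\cap(x,x')}(\theta-a)\,\varphi^x_\alpha,\qquad \varphi_\alpha^{x+1}=t\varphi^x_\alpha .
\end{equation}
Hence the $\varphi_\alpha^x$ form a basis of solutions of
\[
L_x=\prod_{a\in A\cap(x,x+1)}(\theta-a)-t\prod_{b\in B\cap(x-1,x)}(\theta-b).
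\]
In the same way, the $\psi^y_\alpha$ are solutions of the operator $L^\vee_{-y}$ defined by the datum $\{-\ba,-\bb\}$ at the point $-y$. Multiplying the two series gives
\begin{equation}\label{eq:product}
\varphi^x_\alpha\,\psi^y_\alpha=\sum_{d\in\Z}t^d\sum_{a\in\alpha+\Z}\Res_{s=a}R_{x,y+d}(s).
\end{equation}
Indeed, for $x<a<y+d$ the residue at $a$ is $R_{x,a-}(a)\,R_{(a-d)+,\,y}(a-d)$.

Fix $x_0$ and a generator $v$ of $\cH$ over $\Q$ with $L_{x_0}v=0$. There is a unique basis $(\eps_\alpha)$ of formal horizontal sections at $0$ with $v=\sum_\alpha\varphi_\alpha^{x_0}\eps_\alpha$. Let $(\eps^\vee_\alpha)$ be the dual basis, and put
\[
v_x=\sum_\alpha\varphi^x_\alpha\,\eps_\alpha,\qquad w_y=\sum_\alpha\psi^y_\alpha\,\eps_\alpha^\vee .
\]

\begin{lemma}\label{lem:alg}
The formal sections $v_x$ and $w_y$ are algebraic sections of $\cH$ and $\cH^\vee$ on $S$.
\end{lemma}

\begin{proof}
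By periodicity we may take $x_0<x<x_0+1$. Apply \eqref{eq:contig} to $(x_0,x)$ and to $(x,x_0+1)$. This gives two polynomials in $\theta$ that send $v_x$ to algebraic sections. The first has roots in $B$ and the second has roots in $A$, so they are coprime. Hence $v_x$ is algebraic.

By \eqref{eq:product} and its derivatives, the coefficient of $t^d$ in $\langle\theta^jv,w_y\rangle$ is the sum of the residues of $s^jR_{x_0,y+d}(s)$ at the points of $A$. For $d\ll0$ this is zero. For $d\gg0$ it is the coefficient of $s^{-1}$ in the expansion at infinity. That coefficient is a polynomial in $d$, because the power sums of the zeros and of the poles are polynomials in $d$. So $\langle\theta^jv,w_y\rangle\in\Q[t^{\pm1},(1-t)^{-1}]$ for all $j$.
\end{proof}

\subsection{The Hodge filtration}
The next statement is a form of the zigzag rule \cite{Fedorov,RRV} that keeps track of sections.

\begin{proposition}\label{prop:Hodge}
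If $e(y)-e(x)\ge2$, then $v_x\otimes w_y$ is a section of $F^1\End(\cH)$. Consequently $\langle Ev_x(\l),w_y(\l)\rangle=0$ for every endomorphism $E$ of $D$ that preserves the Hodge filtration.
\end{proposition}

\begin{proof}
Number the parameters $\alpha_i,\beta_i$ in any way. Let $a_i$ be the least element of $\alpha_i+\Z$ above $x$, and let $b_i$ be the greatest element of $\beta_i+\Z$ below $x$. On
\[
Z_t=\{u\in(\mathbb G_m\smallsetminus\{1\})^n:u_1\cdots u_n=t\}
\]
consider the Euler form
\[
\Omega_x=\prod_iu_i^{a_i}(1-u_i)^{b_i-a_i}\ \frac{du_1}{u_1}\cdots\frac{du_{n-1}}{u_{n-1}}.
\]
It takes values in a rank one local system $\cL$ of finite order that does not depend on $x$. By Katz's convolution theorem \cite[Theorem 5.3.1]{Katz}, the groups $H_c^{n-1}(Z_t,\cL)=H^{n-1}(Z_t,\cL)$ form a connection isomorphic to $\cH$, and the class of $\Omega_x$ is a generator killed by $L_x$. By irreducibility this class is a constant multiple of $v_x$. An irreducible local system carries at most one polarizable complex variation of Hodge structure, up to a shift \cite[1.13]{Deligne}. So we may compute the filtration on $\End(\cH)$ in this model.

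Choose a smooth toric compactification on which every $u_i$ extends to a map to $\mathbb P^1$. For $t\ne1$, its boundary and the closures of the divisors $u_i=1$ have normal crossings. Up to the constant $t^x$, the integrand is the product of the functions $u_i^{a_i-x}(1-u_i)^{b_i-a_i}$, and each of these vanishes at $u_i=0$ and $u_i=\infty$. So $\Omega_x$, as a logarithmic form, has positive exponent along the toric boundary.

Along $u_i=1$ its exponent is $b_i-a_i+1$. This lies in $(0,1)$ if $a_i-b_i<1$, and in $(-1,0)$ otherwise. Let $k(x)$ be the number of indices of the second kind. Then $\Omega_x$ has at worst simple poles along these $k(x)$ divisors, relative to the logarithmic forms with values in the canonical extension of $\cL$. By the pole order description of the Hodge filtration \cite[\S3.11]{Saito}, its class lies in $F^{n-1-k(x)}$. Note that $k(x)=\sum\lfloor a_i-b_i\rfloor$ differs from $e(x)$ by a constant.

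Now apply this to $\cL^{-1}$ at the point $-y$. The differences $a_i-b_i$ at $y$ are replaced by $2-(a_i-b_i)$. So $w_y$ lies in $F^{n-1-(n-k(y))}H^{n-1}(Z_t,\cL^{-1})$. Poincar\'e duality has weight $n-1$, so $v_x\otimes w_y$ lies in filtration step
\[
(n-1-k(x))+(k(y)-1)-(n-1)=e(y)-e(x)-1 .
\]
The last assertion holds because the trace vanishes on $F^1\End(D)$.
\end{proof}

\section{Character Sums and Inertia at $p$}\label{s:finite}

\subsection{Comparison with a trinomial}
Let $N=\mathrm{lcm}(M',p-1)$ and $K=\Q(\zeta_N)$. The field $K$ is unramified at $p$. For a prime $\wp$ of $K$ of norm $q$ and $a\in\frac1N\Z/\Z$, let $\iota(a)$ be the corresponding power residue character of $\F_q^\times$.

Call a Hecke character of $K$ \emph{elementary} if it is a product of Jacobi sum characters of level $N$, powers of the norm, and $N$th power residue symbols of rational numbers. Jacobi sum characters of level $N$ are unramified outside $N$ \cite{Weil}. So elementary characters are tame at $p$. As for any algebraic Hecke character, their inertial types do not depend on $\ell$.

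List $\bt\cup\{j/(p-1):1\le j\le p-1\}$ as $\alpha_1',\dots,\alpha'_n$, and list $\bb$ as $\beta_1,\dots,\beta_n$. Put
\[
f(z)=\frac{z^p}{pz-p+1},\qquad W_\l=\Big\{(z,u_1,\dots,u_n):\ f(z)\prod u_i=\l,\ \ u_i\ne0,1\Big\}.
\]
Let $\cL$ now be the Kummer sheaf on $W_\l$ attached to $\prod u_i^{\alpha_i'}(1-u_i)^{\beta_i-\alpha_i'}$. Its order divides $N$.

\begin{lemma}\label{lem:K0}
For $\l\in S(\Q)$ there are elementary characters $\xi,\xi_i$, independent of $\ell$, such that in the Grothendieck group of $\ell$-adic representations of $G_K$
\[
[\cH_{\ell,\l}]=\pm\,\xi\cdot[R\Gamma_c(W_\l,\cL)]+\sum_i\pm\,\xi_i .
\]
Moreover, over the residue fields of $K$ the trace formula of Theorem \ref{thm:family} also holds at $\l=1$, for the direct image of $\cH_\ell$ on $\mathbb G_m$.
\end{lemma}

\begin{proof}
We compare Frobenius traces. Below, $c_1,c_2,c_3$ are independent of $\chi$. Up to roots of unity of the form $\pm\iota(a)(-1)$, they are monomials in $q$ and the Gauss sums $g(\iota(a))$.

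Suppose first that $\chi^N\ne1$. Apply the Hasse--Davenport formula to every factor of \eqref{eq:C} except $g(\chi^p)$. This gives
\[
C(\chi)=c_1\,\chi(-1)^n\,\frac{\chi(p^{-p})g(\chi^p)}{g(\chi)}\prod_{\alpha\in\bt}g(\chi\iota(\alpha))\prod_{\beta\in\bb}g(\overline\chi\iota(-\beta)).
\]
The substitution $z\mapsto(p-1)z/p$ turns $\sum_z\chi(f(z))$ into a Jacobi sum, so
\[
\sum_z\chi(f(z))=q\,\chi\Big(\frac{(p-1)^{p-1}}{p^p}\Big)\frac{g(\chi^p)}{g(\chi)g(\chi^{p-1})}
=c_2\,\frac{\chi(p^{-p})g(\chi^p)}{g(\chi)\prod_{j=1}^{p-1}g(\chi\iota(\frac j{p-1}))}.
\]
Combining the two formulas, we get
\begin{equation}\label{eq:factor}
C(\chi)=c_3\sum_z\chi(f(z))\ \prod_{i=1}^nJ\big(\chi\iota(\alpha'_i),\iota(\beta_i-\alpha_i')\big).
\end{equation}
The constant $c_3$ does not depend on the additive character, so up to sign it is the value of an elementary character. Apart from $c_3$, the right side is the Mellin transform in $\l$ of the trace on $R\Gamma_c(W_\l,\cL)$.

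If $\chi^N=1$, the two sides of \eqref{eq:factor} equal the same Gauss sum monomial times two Laurent polynomials in $q$. These have integer coefficients and take the value $1$ at $q=1$. So the difference of the two sides, divided by $q-1$, is an integral combination of values of elementary characters. Mellin inversion and the Chebotarev density theorem give the first claim.

The complexes $R\Gamma_c(W_\l,\cL)$, for $\l\in\mathbb G_m$, form a multiplicative convolution of perverse sheaves of Euler characteristic one. By \cite{GL}, such a convolution has exactly one geometric constituent that is not a Kummer sheaf. It must be the middle extension of $\cH_\ell$. Hence $q^mH_q(\HD;1/\l)$ and the trace function of this extension differ by a combination of Kummer sheaves. The difference vanishes on $S$, so it vanishes at $1$.
\end{proof}

By Theorem \ref{thm:Ochiai}, it follows that \emph{the inertial type of $\cH_{\ell,\l}$ is independent of $\ell$}, including $\ell=p$.

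\subsection{Wild inertia}

\begin{proposition}\label{prop:wild}
Assume {\rm(E2)}. Then $P$ acts on $D$ through a group of order $p$, and each nontrivial character of this group occurs once. The sum $D_{\mathrm w}$ of these $p-1$ lines is an irreducible representation of $I$.
\end{proposition}

\begin{proof}
Let $\ell$ divide $N$, and change $\cL$ by a character of $\ell$-power order. This does not change the reduction of $R\Gamma_c(W_\l,\cL)$ modulo $\ell$. Since $P$ is a pro-$p$ group, its character on this complex is unchanged. Theorem \ref{thm:Ochiai} lets us do this for each $\ell\mid N$ in turn. So in computing the character of $P$ we may take $\cL$ to be trivial.

Now apply inclusion and exclusion to the conditions $u_i=1$. If at least one $u_i$ is left free, the resulting variety is a product of a punctured line and a split torus, and $P$ acts trivially on its cohomology. If all $u_i$ equal $1$, we get the roots of the trinomial
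\[
T(z)=z^p-p\l z+(p-1)\l .
\]
By Lemma \ref{lem:K0}, the character of $P$ on $D$ is therefore a constant plus or minus the permutation character on these roots.

We have $T(z)\equiv(z-\l)^p\pmod p$, and
\[
T(\l)=\l\big(\l^{p-1}-1-p(\l-1)\big),\qquad T'(\l)=p(\l^{p-1}-\l).
\]
By (E2) both numbers have valuation one. So $T(\l+z)$ is an Eisenstein polynomial, and $T'$ has valuation one at each root. The image of $I$ is a solvable transitive subgroup of $S_p$, so it lies in the affine group of $\F_p$. The image of $P$ is the group of translations, so all differences of roots have the same valuation, namely $1/(p-1)$. Thus $I$ maps onto the affine group. The sign above must be $+$, and $I$ permutes the nontrivial characters of the translation group transitively.
\end{proof}

\subsection{Tame inertia near $0$}
For tame $a\in\Q/\Z$, let $\tau_a$ be the character $\sigma\mapsto\sigma(p^{pa})/p^{pa}$ of $I$. The map $a\mapsto\tau_a$ is an injective homomorphism.

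\begin{proposition}\label{prop:near0}
Let $\l\in\Q$ be a $p$-adic unit. There are arbitrarily large integers $k$ such that, for $\l'=\l p^{kM'}$, the $P$-invariants of the inertial type of $\cH_{p,\l'}$ are $\bigoplus_{\alpha\in\bt}\tau_\alpha$.
\end{proposition}

\begin{proof}
We may work with $\cH_\ell$ for some $\ell\ne p$. Let $u$ be $\l$ or $\l p^{M'}$. Since the elements of $\ba$ are distinct, the pullback of $\cH_\ell$ by $t=us^M$ is lisse at $s=0$. Let $\Psi_u$ be its fibre there. By Kisin's local constancy theorem \cite{Kisin}, the fibre at $s=p^j$ is isomorphic to $\Psi_u$ as a $G_{\Q_p}$-module for all large $j$.

Local monodromy at $0$ splits $\Psi_u$ into lines indexed by $\ba$. The lines indexed by $\bt$ are stable under $G_K$. To compute them, reduce modulo a good prime $\wp$ and let $\chi=\iota(\alpha)$ with $\alpha\in\bt$. Twist the middle extension of $\cH_\ell$ by the Kummer sheaf of $\chi$. By the Euler characteristic formula, $H^1_c(\mathbb G_m,-)$ of this twist has dimension one. So it equals its subspace of local invariants at $0$. By the trace formula and the last part of Lemma \ref{lem:K0}, Frobenius acts on the corresponding line of $\Psi_u$ by $q^mC(\chi)\overline\chi(u)$.

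By \eqref{eq:C}, this is the value of a character unramified at $p$ times $\overline\chi(\pm\Gamma u)$. Since $v_p(\Gamma u)\equiv p\pmod{M'}$, the inertial type of the line is $\tau_{\pm\alpha}$. The sign does not matter, because $\bt=-\bt$.

The lines indexed by $\Phi_p$ are conjugate under $G_\Q$, and $P$ acts nontrivially on all of them or on none. Replacing $u$ by $up^{M'}$ multiplies their characters by Kummer characters of order $p$ attached to $p^{M'}$, which are wildly ramified. So for at least one of the two choices of $u$, these lines contain no $P$-invariants.
\end{proof}

\section{$p$-adic Aspects and the Proof of Theorem \ref{thm:Eis}}\label{s:padic}

From now on $p$ is an Eisenstein prime for $(\HD;\l)$.

\subsection{Convergent solutions and inertia}
If $a$ is tame and $a'\in\Phi_p+\Z$, then $v_p(a-a')=-1$. So for $a\in A^{\mathrm t}\cap(x,y)$,
\begin{equation}\label{eq:val}
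v_p\big(\Res_aR_{x,y}\big)=\#\{\text{wild points of $A$ in }(x,y)\}+\delta(a,(x,y)).
\end{equation}
There are $p-1$ wild points in each period. By (E3), the valuations of the coefficients of $\varphi^x_\alpha$ and $\psi^y_\alpha$ grow linearly for $\alpha\in\bt$. By Lemma \ref{lem:alg}, the sections $t^\alpha\eps_\alpha$ and $t^{-\alpha}\eps_\alpha^\vee$ therefore converge on $\{0<|t|_p<\rho,\ t\ne1\}$ for some $\rho>1$. In particular, the line $D_\alpha\subset D$ spanned by $\eps_\alpha(\l)$ is defined. So is the projector
\[
\pi_\alpha=\eps_\alpha(\l)\otimes\eps_\alpha^\vee(\l)\in\End(D).
\]

To relate these to the Galois action we use the following result.

\begin{theorem}[Colmez--Nizio\l\ {\cite[Theorem 1.1]{CN}}]\label{thm:CN}
The de Rham cohomology of a smooth quasi-compact dagger variety over $\C_p$ has a functorial $\Q_p^{\mathrm{nr}}$-structure, given by Hyodo--Kato cohomology.
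\end{theorem}

For a smooth projective variety over $\Q_p$, this structure is $D_{\mathrm{pst}}$ of its \'etale cohomology, by the semistable comparison theorem \cite{Tsuji}.

\begin{proposition}\label{prop:lines}
The decomposition of $D$ into irreducible representations of $I$ is
\[
D=D_{\mathrm w}\oplus\bigoplus_{\alpha\in\bt}D_\alpha .
\]
The characters of the lines are the $\tau_\alpha$, $\alpha\in\bt$, in some order. The $\pi_\alpha$ are the $I$-equivariant projectors onto these lines.
\end{proposition}

\begin{proof}
Take $k$ as in Proposition \ref{prop:near0}, so large that all the formal solutions at $0$ converge slightly beyond $|t|=|\l'|$. Consider the connected dagger affinoid
\[
U=\{s:\ |p^k|\le|s|\le1,\ \ |1-\l s^{M'}|\ge1\},
\]
mapped to $S$ by $t=\l s^{M'}$. It carries an action of $\mu_{M'}$. It contains $s=1$ and $s=p^k$, which lie over $\l$ and $\l'$.

Let $Y_U$ be the pullback of $Y$. Since $U$ is an affinoid curve, the Leray spectral sequence shows that the de Rham cohomology of $Y_U$ surjects onto the horizontal sections on $U$ of the relative cohomology. Restriction to a fibre factors through this map, and evaluation of horizontal sections at a point is injective. So by Theorem \ref{thm:CN}, the space of horizontal sections has a $\mu_{M'}$-stable $\Q_p^{\mathrm{nr}}$-structure, which evaluation at $s=1$ and at $s=p^k$ carries into $D_{\mathrm{pst}}$. The same holds for the subspace $\Sigma$ of sections of $\cH$. Indeed, $\Sigma$ is defined by the rational condition that the value at $s=1$ lie in $\cH_\l$.

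On a thin annulus around $|s|=|p^k|$, a horizontal section is a linear combination of the $\eps_\alpha$. It is single valued in $s$ only if it involves tame $\alpha$ alone. Conversely, the $\eps_\alpha$ with $\alpha$ tame converge on $U$. So they form a basis of $\Sigma$. The group $\mu_{M'}$ acts on them by distinct characters, so each spans a line defined over $\Q_p^{\mathrm{nr}}$.

Rescale $\eps_\alpha$ by $\l^\alpha$, so that its values at $s=1$ and $s=p^k$ are $\Q_p$-rational. There is then one constant $c_\alpha\in\Qpb^\times$ such that $c_\alpha\eps_\alpha$ takes values in $D_{\mathrm{pst}}$ at both points. Hence, at both points, $\eps_\alpha$ is an eigenvector for the linear action of $I$, with the same character $\sigma\mapsto\sigma(c_\alpha)/c_\alpha$.

By Proposition \ref{prop:wild}, every $I$-stable line at $\l$ is fixed by $P$. So these characters are tame. Proposition \ref{prop:near0}, applied at $\l'$, shows that they are the $\tau_\alpha$, each occurring once. A count of dimensions gives the decomposition. Finally, self-duality carries $\eps_\alpha^\vee$ to a multiple of $\eps_{-\alpha}$. So $\eps^\vee_\alpha(\l)$ is also an eigenvector of $I$, and $\pi_\alpha$ is equivariant.
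\end{proof}

\subsection{A dominant residue}

\begin{lemma}\label{lem:window}
Colour the points of $A$ periodically with two colours, using both. Then there are $x<y<x+1$ with $e(y)-e(x)=2$, and a point $c\in A\cap(x,y)$ whose colour differs from that of all the other points of $A\cap(x,y)$.
\end{lemma}

\begin{proof}
Call $a\in A$ \emph{low} if $e(a-)$ is minimal, and \emph{high} if $e(a+)$ is maximal. Choose consecutive points $a<a'$ of different colours. By (E4), either $a'$ is not low or $a$ is not high. The two cases are exchanged by reflection, so assume that $a'$ is not low.

Let $b$ be the last low point before $a'$. Let $c$ be the first point after $b$ whose colour differs from that of $b$. Then $c\le a'$, so $c$ is not low and $c<b+1$. With $x=b-$ and $y=c+$ we get $e(y)-e(x)\ge2$. Now move $x$ to the right. The difference decreases only in steps of one, and it equals one at $x=c-$. So it takes the value two on the way.
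\end{proof}

\begin{proposition}\label{prop:idem}
The only idempotents of $\End(D)$ that commute with $I$ and preserve the Hodge filtration are $0$ and $1$.
\end{proposition}

\begin{proof}
Let $E$ be such an idempotent. By Proposition \ref{prop:lines}, after replacing $E$ by $1-E$ if necessary, we have $E=\sum_{\alpha\in\Theta}\pi_\alpha$ for a subset $\Theta\subset\bt$. Suppose that $\Theta$ is not empty. Colour $\Theta+\Z$ red and the rest of $A$ blue, so that all wild points are blue. Take $x,y,c$ from Lemma \ref{lem:window}. Proposition \ref{prop:Hodge} and \eqref{eq:product} give
\begin{equation}\label{eq:vanish}
0=\langle Ev_x(\l),w_y(\l)\rangle=\sum_{d\ge0}\l^d\rho_d,\qquad \rho_d=\sum_{a\text{ red}}\Res_aR_{x,y+d}.
\end{equation}

Let $\nu$ be the number of wild points in $(x,y)$. The function $R_{x,y}$ has degree $-2$, so its residues sum to zero. Whatever the colour of $c$, we therefore have $\rho_0=\pm\Res_cR_{x,y}$. If $c$ is tame, then \eqref{eq:val} and (E3) give
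\[
v_p(\rho_0)\le\nu+p/4 .
\]
If $c$ is wild, then all the other zeros and poles of $R_{x,y}$ are tame. Every linear factor in the residue then has valuation $-1$. So $v_p(\rho_0)=1$, and the same bound holds.

For $d\ge1$, the interval $(x,y+d)$ has length less than $d+1$ and contains $\nu+d(p-1)$ wild points. All red points are tame. By \eqref{eq:val} and (E3),
\[
v_p(\rho_d)\ge\nu+d(p-1)-\frac p4(d+1)>\nu+\frac p4,
\]
since $p\ge5$. As $\l$ is a unit, the term $d=0$ in \eqref{eq:vanish} is strictly larger than all the others. This is a contradiction.
\end{proof}

\subsection{A lemma on linear groups}
We use one consequence of the classification of Guralnick and Saxl \cite[Theorem 7.1]{GS}. Suppose that an irreducible simple Lie algebra in $\mathfrak{gl}_n(\C)$, with $n>10$, contains a nonzero nilpotent element of rank at most two. Then it is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ or $\mathfrak{so}_n$. Results close to the following lemma are proved by Testerman and Zalesski \cite{TZ}.

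\begin{lemma}\label{lem:group}
Let $n\ge3p$, and let $G\subset\GL_n(\C)$ be reductive with $G^0$ irreducible. Suppose that some $\sigma\in G$ has each nontrivial $p$th root of unity as a simple eigenvalue, and has the eigenvalue $1$ on an eigenspace of dimension $n-p+1$. Then the Lie algebra $\g$ of the derived group of $G^0$ is $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ or $\mathfrak{so}_n$.
\end{lemma}

\begin{proof}
We first show that $\g$ is simple. If $\sigma$ permuted $p$ simple ideals cyclically, then it would permute $p$ tensor factors of $\C^n$, and $|\Tr\sigma|\le n/2^{p-1}$. This contradicts $\Tr\sigma=n-p$. So $\sigma$ preserves each simple ideal.

If there were several ideals, then $\sigma=\sigma'\otimes\sigma''$ with both factors of size at least two. Neither factor is scalar, since $\sigma$ has simple eigenvalues. Neither has a repeated eigenvalue, since $\sigma$ has only one repeated eigenvalue. But then all multiplicities of $\sigma$ are at most $\sqrt n<n-p+1$, a contradiction.

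Let $\C^n=\bigoplus V_j$ and $\g=\bigoplus\g_j$, for $j\in\Z/p$, be the eigenspace decompositions for $\sigma$. Put $V'=\bigoplus_{j\ne0}V_j$. Choose a Hermitian form invariant under a maximal compact subgroup of $G$ containing $\sigma$. Choose an orthonormal basis $\{E\}$ of $\g$, for the Hilbert--Schmidt norm, made of eigenvectors. By Schur's lemma, $\sum E^*E$ and $\sum EE^*$ both equal the scalar $\dim\g/n$.

An element $E\in\g_j$ with $j\ne0$ maps $V_0$ into $V'$, so $\|E\|^2\le\|E|_{V'}\|^2+\|E^*|_{V'}\|^2$. Summing over the basis gives
\[
\dim\g-\dim\g_0\le\frac{2(p-1)}n\dim\g<\frac23\dim\g .
\]
The rank of $\g$ is at most $\frac13\dim\g$. So the reductive algebra $\g_0$ is not abelian.

The nonzero algebra $\mathfrak s=[\g_0,\g_0]$ kills the lines $V_j$ with $j\ne0$. It is not an ideal of $\g$, so $[Z,Z']\ne0$ for some $Z\in\mathfrak s$ and $Z'\in\g_j$ with $j\ne0$. This commutator has only two blocks, $V_{-j}\to V_0$ and $V_0\to V_j$. So it is nilpotent of rank at most two, and the result of Guralnick and Saxl applies.
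\end{proof}

\subsection{Proof of Theorem \ref{thm:Eis}}
The functor $D_{\mathrm{pst}}(-)\otimes\Qpb$ is a fibre functor on the representations of $G$. Its automorphism group is a reductive subgroup $G_D\subset\GL(D)$, which is isomorphic to $G_{\Qpb}$ together with its given representation. The group $I$ acts by tensor automorphisms, so its image lies in $G_D$.

(i) The Galois group acts on $\End_{G^0}(V)$ through the finite group $G/G^0$. So this representation has all its Hodge--Tate weights equal to zero. Hence the semisimple algebra $\cA=\End_{G_D^0}(D)$ preserves the Hodge filtration. By Proposition \ref{prop:lines}, the algebra $\End_I(D)$ is a product of copies of $\Qpb$, so its subalgebra $\cA^I$ is spanned by idempotents. By Proposition \ref{prop:idem}, $\cA^I$ consists of scalars.

The form $\Tr(EE')$ on $\cA$ is non-degenerate and $I$-invariant. Let $E\in\cA^P$ be a nonzero eigenvector of $I$, with character $\chi$. There is an eigenvector $E'$ with character $\chi^{-1}$ and $\Tr(EE')\ne0$. Then $EE'$ is a nonzero scalar, so $E$ is invertible. Hence multiplication by $\chi$ permutes the characters $\tau_\alpha$, and (E5) gives $\chi=1$. So $\cA^P$ consists of scalars.

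The same argument applies to the action of $P$ on $\cA$, which factors through $\Z/p$. An eigenvector with nontrivial character would be invertible. It would map $D^P$ isomorphically onto a line, and this is impossible because $\dim D^P=n-p+1>1$. So $\cA$ consists of scalars, and $G^0$ is absolutely irreducible.

(ii) By Proposition \ref{prop:wild}, a generator of the image of $P$ satisfies the hypothesis of Lemma \ref{lem:group} in $G_D$. The motivic Galois group preserves the polarization up to scalars, so the last assertion follows.

(iii) Let $W\subset V$ be a subrepresentation. Its inertial type is a sum of some of the constituents in Proposition \ref{prop:lines}. Its set of tame characters is stable under $p$th powers, because the type extends to the Weil group. By hypothesis this set is then stable under inversion. The constituent $D_{\mathrm w}$ is self-dual. Since $D$ is multiplicity free, the polarization is non-degenerate on $W$. So $V=W\oplus W^\perp$. \qed

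\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gamma}}\label{s:count}

Both proofs use the following count. Let $a$ be tame and let $d$ be prime to $p$. For $m\ge1$, the points $b\in\frac1d\Z$ with $v_p(a-b)\ge m$ form an arithmetic progression of step $p^m/d$. Suppose that $a$ and $b\ne a$ have denominators at most $X$, and that $|a-b|\le\Lambda$. Then $v_p(a-b)\le\log_p(X^2\Lambda)$.

\subsection{Random data}
An element of $\mathcal D(X)$ is the same as a vector $(\eta_d)_{d\le X}$ with entries in $\{0,\pm1\}$ and $\sum\eta_d\phi(d)=0$. Here $\phi$ is Euler's function, and $\eta_d=1$ or $-1$ means that $\Phi_d$ lies in $\ba$ or in $\bb$. We first choose the $\eta_d$ independently and uniformly, and condition afterwards. Throughout, $X$ is large and $c$ denotes various positive absolute constants. A \emph{Farey point} is a rational number with denominator at most $X$, and a \emph{large prime} is a prime in $(X/2,X]$.

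\begin{lemma}\label{lem:cond}
The probability that $\sum\eta_d\phi(d)=0$ is at least $X^{-3}$.
\end{lemma}

\begin{proof}
Reserve ten large primes and the indices $2,4,8,\dots$ up to $X$. Using the primes first and then binary expansions, the reserved terms can represent every integer of absolute value at most $4X$.

The sum of the other terms has standard deviation $\varsigma\asymp X^{3/2}$, with $\varsigma\le X^{3/2}$. By the Berry--Esseen theorem, its distribution function differs from the normal one by at most $X/\varsigma$. So it lies in $[-4X,4X]$ with probability at least $X/\varsigma\ge X^{-1/2}$. The reserved terms then cancel it with probability at least $3^{-10-\log_2X}$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $L=\lceil X^{1/3}\rceil$. Outside an event of probability $O(\exp(-cX^{1/3}))$, the following hold.
\begin{enumerate}[(a)]
\item Any $L$ consecutive Farey points include a point of $A$ and a point of $B$.
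\item The partial sums of the $\eta_d$ for $X/2<d\le X$ have range at least $L$.
\item Each of the values $1$ and $-1$ is taken by $\eta_p$ for at least ten large primes $p$.
\item Let $p$ be a large prime, let $a$ be a tame Farey point, and let $J\ni a$ be an interval with $\Lambda=\max(1,|J|)\le X^2$. Then
\[
\Big|\sum_{d\ne p}\eta_d\kappa_d\Big|\le\frac{p\Lambda}4,\qquad\text{where}\quad\kappa_d=\sum_{b\in(\Phi_d+\Z)\cap J,\ b\ne a}v_p(a-b).
\]
\item For every $\l\ne0,1$ with $h(\l)\le X/(20\log X)$, there is a large prime $p$ with $\eta_p\ne0$ such that $\l^{\eta_p}$ satisfies {\rm(E2)} at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the $L$ points span a length less than $4/X$, each denominator occurs at most four times among them. Otherwise every large prime occurs as a denominator. In both cases there are at least $L/4$ distinct denominators. So the failure probability is at most $2(2/3)^{L/4}$. There are at most $X^2$ choices of the points modulo $1$.

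(b) Cut the range of $d$ into blocks of length $100L^2$. The sum over each block has absolute value at least $L$ with probability at least $1/2$. There are at least $cX^{1/3}$ independent blocks.

(c) This is clear, since there are about $X/(2\log X)$ large primes.

(d) Only valuations $m\le\log_pX^4\le5$ occur. So $0\le\kappa_d\le d\Lambda/(p-1)+5\le8\Lambda$. By Hoeffding's inequality, the failure probability is at most $2\exp(-cX)$. We may shrink $J$ so that its endpoints are Farey points. Modulo translation, there are then $X^{O(1)}$ choices of $(p,a,J)$.

(e) Write $\l=a/b$. Only $o(X/\log X)$ large primes divide $ab(a-b)$. Let $p$ be any other large prime, and write $\l^{p-1}\equiv1+pk\pmod{p^2}$. If (E2) failed for both $\l$ and $1/\l$, then $k\equiv\l-1$ and $-k\equiv1/\l-1$ modulo $p$. Adding these gives $(\l-1)^2\equiv0$, which we have excluded. So at least one value of $\eta_p$ works.

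For a given $\l$, the failure probability is therefore at most
\[
(2/3)^{0.4X/\log X}\le\exp(-0.16X/\log X).
\]
There are at most $3\exp(0.1X/\log X)$ values of $\l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemmas \ref{lem:cond} and \ref{lem:random}, properties (a)--(e) hold for all of $\mathcal D(X)$ outside a proportion $O(\exp(-cX^{1/3}))$. Take such a datum and a value of $\l$, and let $p$ be given by (e). Properties (a)--(d) are symmetric in $\ba$ and $\bb$. So after exchanging $\ba$ with $\bb$ and $\l$ with $1/\l$ if necessary, we may assume $\eta_p=1$. Then (E1) and (E2) hold, and $n\ge3p$ by (c).

For $|J|\le X^2$, condition (E3) is (d). For longer $J$, each of the at most $X^2$ tame classes modulo $1$ contributes $\pm|J|/(p-1)+O(\log_p|J|)$ to $\delta(a,J)$. The signs add up to $p-1$. So $\delta(a,J)=O(|J|)$, and (E3) holds.

The Farey points in $(0,2/X)$ are the points $1/d$ with $X/2<d\le X$. So (b) gives $\max e-\min e\ge L$. A cliff would contain at least $L$ points of $B$ and no point of $A$ in its interior, contrary to (a). This proves (E4).

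For (E5), use (c) to choose a large prime $p'\ne p$ with $\Phi_{p'}\subset\bt$. Suppose that translation by $\xi$ preserves $\bt$. If $p'$ divides the denominator of $\xi$, then the translation maps $\bt\smallsetminus\Phi_{p'}$ into $\Phi_{p'}$. By (c), the first set is too large for this. Otherwise the translation preserves $\Phi_{p'}$, and so $\xi=0$.

Thus $p$ is an Eisenstein prime, and Theorem \ref{thm:Eis}(ii) applies. \qed

\subsection{Proof of Theorem \ref{thm:gamma}}
Condition (E1) is clear, and $n=\sum(a_i-1)\ge3p$. Condition (E5) holds because $\sum_{\alpha\in\bt}e^{2\pi i\alpha}=1-r$ is not zero.

For (E3), put $\Lambda=\max(1,|J|)$. For $d\in\{1,a_2,\dots,a_r,b_1,\dots,b_r\}$, the count at the start of this section gives
\[
\Big|\sum_{b\in\frac1d\Z\cap J,\ b\ne a}v_p(a-b)-\frac{d|J|}{p-1}\Big|\le2\log_p(a_r^2\Lambda)+1 .
\]
The number $\delta(a,J)$ is obtained by adding these sums for $d=b_1,\dots,b_r$ and subtracting them for $d=1,a_2,\dots,a_r$. Since $\sum b_j-(1+a_2+\dots+a_r)=p-1$, we get
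\[
|\delta(a,J)|\le\Lambda+2r\big(2\log_p(a_r^2\Lambda)+1\big)\le12\,r\Lambda\log a_r\le p\Lambda/4 .
\]

Since $b_j<a_r$, there is at most one point of each $\frac1{b_j}\Z\smallsetminus\Z$ between consecutive points of $A$. A cliff would need $w+1\ge r+1$ points of $B$. So (E4) holds, and Theorem \ref{thm:Eis}(ii) applies.

It remains to check the statements about the weight. We may take
\[
e(x)=\sum\lfloor a_ix\rfloor-\sum\lfloor b_jx\rfloor=\sum\{b_jx\}-\sum\{a_ix\},
\]
which is an odd function. If it takes a value at least $r-1$, then $w\ge2r-3\ge r$. If all $b_j<a_2$, this happens just after $x=1/a_2$.

In general, the value $r-1$ is taken on a nonempty open subset of the torus $\{\sum u_i=\sum u'_j\}\subset(\R/\Z)^{2r}$. Choose a trigonometric polynomial on this torus that has positive mean and is negative outside that subset. If the curve $x\mapsto(a_ix,b_jx)$ misses the subset, then one of the finitely many nontrivial characters in the polynomial is trivial on the curve. This places $(a_i,b_j)$ on one of finitely many hyperplanes. \qed

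\end{document}
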